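\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cal}{\mathcal}
\newcommand{\res}{\operatorname{res}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}
\title{The $p$-adic complex field with its roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the valued field $\C_p$, expanded by the group of all roots of unity, is dependent and decidable. We describe its definable sets and deduce a form of the theorem of Tate and Voloch that is uniform in the coefficients.
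\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the group of all roots of unity. Zilber showed that the complex field with a predicate for $\mu$ is well behaved, and that its theory is decidable even when the real line is named \cite{Zilber}; see also \cite{DG}. The latter structure is $(\C,\mu)$ with its archimedean absolute value. This paper is about the other absolute values. Fix a prime $p$, and let $v$ be the valuation of $\C_p$, normalized by $v(p)=1$.

\medskip\noindent
The unramified situation is understood. Van den Dries \cite{Dries} proved that the ring $W(\F_p^{\alg})$ of Witt vectors, with a predicate for the roots of unity of order prime to $p$, is decidable. This ring is tame even with its Frobenius automorphism \cite{BMS,Rideau}. Finitely generated subgroups of $\Q_p^\times$ are treated by Mariaule \cite{Mariaule}. In all of this work the valuation is discrete, and only finitely many roots of unity of $p$-power order are present. The full group $\mu$ generates an infinitely and wildly ramified extension of $\Q_p$, whose own theory is a difficult subject \cite{Kartas}. As far as we know, neither decidability nor the independence property had been settled for $(\C_p,\mu)$. We settle both.

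\begin{thm}\label{main}
The theory of $(\C_p,+,\cdot,v,\mu)$ is dependent and decidable. The algebraic numbers form an elementary substructure.
\end{thm}

\noindent
We use the following form of the definition; see \cite{Simon} for equivalent ones.

\begin{defn}
Let $T$ be a complete theory. A formula $\varphi(\vec x,\vec y)$ is {\it dependent} if, for all indiscernible $(\vec a_i)_{i\in\omega}$ and all $\vec b$ in a monster model, the truth value of $\varphi(\vec a_i,\vec b)$ is eventually constant. We call $T$ {\it dependent} if all of its formulas are.
\end{defn}

\noindent
Tate and Voloch \cite{TV} proved that a linear form with coefficients in $\C_p$ has bounded valuation at those tuples of roots of unity where it does not vanish. Scanlon \cite{Scanlon} extended this to semiabelian varieties. No bound can be independent of the coefficients, as the form $X-cY$ shows. Our analysis gives a statement that is.

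\begin{thm}\label{uniformTV}
For every $n$ and $\varepsilon>0$ there is $N$ such that, for all $c_1,\dots,c_n\in\C_p$, the set of finite values of
$v(c_1\zeta_1+\dots+c_n\zeta_n)$ with $\zeta_1,\dots,\zeta_n\in\mu$
is covered by $N$ intervals of length $\varepsilon$.
\end{thm}

\noindent
The method comes from G\"unayd\i n and Hieronymi \cite{GH}. To show that a pair is dependent, they transfer an alternation along an indiscernible sequence to the predicate and to the underlying structure, where it is impossible. This requires control over what new elements of the predicate contribute to a substructure. For the real field with $2^\Z$ the control comes from the valuation inequality: a new element of the group adds one value and nothing else \cite[Corollary 6.4]{GH}.

\medskip\noindent
In $\C_p$ the distances between roots of unity of $p$-power order form a geometric progression, so part of that picture survives. But in a nonstandard model a new element of the group may also be a limit of old ones. We must then exclude that it is approximated even better by an element of the field. This is the main difficulty, and Section \ref{relations} deals with it. Section \ref{witnesses} contains the criterion for dependence, Section \ref{axioms} the axioms, Section \ref{adjoining} the embedding theorem, and Section \ref{results} the proofs of the two theorems.

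\medskip\noindent
{\it Notations, conventions.} `Definable' allows parameters. We write $\Cal L$ for the language of valued fields. A valued field $K$ has valuation ring $\Cal O$, maximal ideal $\mathfrak m$, value group $\Gamma$ and residue map $\res:\Cal O\to k$. For a subfield $F$ we write $\Gamma_F$ and $k_F$. An {\it embedding} of fields always respects the valuations, and $\vec c\cdot\vec\zeta$ stands for $\sum_ic_i\zeta_i$.

\smallskip\noindent
For a convex subgroup $\Delta$ of $\Gamma$, the residue map of the coarsened valuation $K^\times\to\Gamma/\Delta$ is $\res_\Delta$, and $F_\Delta$ is the corresponding residue field of $F$. We let $\Phi$ be the convex hull of $\Q=\Q\,v(p)$ in $\Gamma$, and $\Omega$ the group of {\it infinitesimals}, that is, of $\gamma$ with $|\gamma|<1/n$ for all $n\geq1$. A convex subgroup is {\it small} if it is contained in $\Omega$.

\section{Moving witnesses along indiscernible sequences}\label{witnesses}

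The criterion below is in the spirit of \cite[Section 2]{GH}. It is contained in the general results of Chernikov and Simon \cite{CS}. The case we need has a short proof, which we give.

\begin{prop}\label{criterion}
Let $T$ be a complete theory whose reduct to a sublanguage $\Cal L_0$ is dependent, and let $U$ be a $\emptyset$-definable set. Suppose that
\begin{enumerate}
\item every formula is equivalent to a finite disjunction of formulas of the form $\exists\vec z\,\big(\chi(\vec z)\wedge\theta(\vec x,\vec z)\big)$, where $\theta$ is an $\Cal L_0$-formula and $\chi$ is a formula without parameters implying that $\vec z$ is a tuple from $U$,
\item every formula $\psi(\vec x,\vec z)$ implying that $\vec z$ is a tuple from $U$ is dependent.
\end{enumerate}
Then $T$ is dependent.
\end{prop}

\begin{proof}
We drop the arrows on tuples. By (1) it suffices to consider $\varphi(x,y):=\exists z\,(\chi(z)\wedge\theta(x,y,z))$. Suppose that $(a_i)_{i\in\omega}$ is indiscernible and that $\varphi(a_i,b)$ holds exactly for even $i$. For even $i$ choose a witness $c_i$. As in \cite[Proposition 2.2]{GH}, apply Ramsey's theorem and compactness, over $b$, to the triples $(a_{2i},c_{2i},a_{2i+1})$. This lets us assume that $(a_i,c_i)_{i\text{ even}}$ is indiscernible too.

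\medskip\noindent
Since $\theta$ is dependent, there is $N$ such that any $2N$ terms of the latter sequence, taken in increasing order, satisfy
$$\delta(x_1z_1,x_1'z_1',\dots,x_Nz_N,x_N'z_N'):=\neg\exists y\bigwedge_{l=1}^N\big(\theta(x_l,y,z_l)\wedge\neg\theta(x_l',y,z_l')\big).$$
Let $\psi(x_1,x_1',\dots,x_N,x_N';z_1,\dots,z_N)$ be the formula
$$\bigwedge_l\chi(z_l)\ \wedge\ \exists z_1'\cdots\exists z_N'\Big(\bigwedge_l\chi(z_l')\wedge\delta\Big).$$
By (2) and compactness there is $M$ such that no instance of $\psi$ changes its truth value more than $M$ times along an indiscernible sequence.

\medskip\noindent
Choose $n_N,\dots,n_1$, in this order, with $n_l-1>M\prod_{m>l}n_m$. Choose even numbers $e_l$ and intervals $J_l\subseteq\omega$ with $e_1<J_1<e_2<\dots<e_N<J_N$, such that $J_l$ has even endpoints and $n_l$ even elements. Call $(j_1,\dots,j_N)\in\prod_l J_l$ {\it good} if
$$\psi(a_{e_1},a_{j_1},\dots,a_{e_N},a_{j_N};c_{e_1},\dots,c_{e_N})$$
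holds. A tuple of even numbers is good. A tuple of odd numbers is not, because $y=b$ then refutes $\delta$ for every choice of the $z_l'$ satisfying $\chi$.

\medskip\noindent
Now fix all entries but the $l$-th. The resulting arguments of $\psi$ form a segment of an indiscernible sequence. So if the tuple is good for every even $j_l$, it fails to be good for at most $M$ odd $j_l$. As $J_l$ has $n_l-1$ odd elements, induction on $l$ gives odd $j_1,\dots,j_l$ such that $(j_1,\dots,j_N)$ is good for all even $j_{l+1},\dots,j_N$. For $l=N$ this is a contradiction.
\end{proof}

\section{The axioms}\label{axioms}

We work with two predicates. In $\C_p$, let $S$ be the group of roots of unity of order prime to $p$, and $P$ the group of those of $p$-power order. Since $\mu=SP$, it is enough to prove our theorems for $(\C_p,S,P)$. Put $U:=S\cup P$ and
$$w(\zeta):=v(\zeta-1)\quad(\zeta\in P),\qquad D:=w(P\setminus\{1\}).$$
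Note that $v(\zeta-\eta)=w(\zeta/\eta)$. In $\C_p$ an element of order $p^{n+1}$ has $w(\zeta)=1/(p^n(p-1))$.

\medskip\noindent
Let $\Cal P$ be the group $P$ with the relation $w(\zeta)\le w(\eta)$, and let $\Cal P_0$ be this structure in the case of $\C_p$. Thus $\Cal P_0$ is $\Q_p/\Z_p$ with the relation that compares orders of elements. It is interpretable in $\Q_p$, and hence decidable \cite{AK} and dependent \cite[Appendix A]{Simon}. We need two results from number theory.

\begin{fact}[\cite{TV}]\label{factTV}
For each $\vec c\in\C_p^n$, the finite values of $v(\vec c\cdot\vec\zeta)$ with $\vec\zeta\in\mu^n$ are bounded above.
\end{fact}

\begin{fact}[\cite{Mann}]\label{factMann}
For each $n$ there is $M\geq 1$ with the following property. If $a_1,\dots,a_n$ are nonzero integers, $\vec\zeta\in\mu^n$ and $\vec a\cdot\vec\zeta=0$, then $\zeta_i^M=\zeta_l^M$ for some $i\neq l$.
\end{fact}

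\noindent
Let $T$ be the $\Cal L(S,P)$-theory with the following axioms.
\begin{itemize}
\item[(A1)] $K$ is an algebraically closed valued field of characteristic $0$ and residue characteristic $p$.
\item[(A2)] $S$ is a subgroup of $\Cal O^\times$ which $\res$ maps bijectively onto $k^\times$. If $q\in\Z[X_1,\dots,X_n]$, $\vec\tau\in S^n$ and $v(q(\vec\tau))>0$, then $v(q(\vec\tau))\geq1$.
\item[(A3)] All sentences true in $\C_p$ of the form
$$\forall\vec\tau\in S^n\Big(v(\vec a\cdot\vec\tau)\geq N\ \rightarrow\ \bigvee_{i\neq l}\tau_i^M=\tau_l^M\Big),$$
where $a_1,\dots,a_n$ are nonzero integers and $M,N\geq1$.
\item[(A4)] If $\vec c\in K^n$ and $B\subseteq S^n$ is definable and nonempty, there is $\vec\xi\in B$ with $v(\vec c\cdot\vec\xi)+1\geq v(\vec c\cdot\vec\tau)$ for all $\vec\tau\in B$.
\item[(A5)] $P$ is a subgroup of $1+\mathfrak m$ with $\Cal P\equiv\Cal P_0$, and $w(\zeta^p)=p\,w(\zeta)$ whenever $\zeta\in P$ and $\zeta^p\neq1$.
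\item[(A6)] Every nonempty definable subset of $D$ has a largest element. If $0<\gamma\le1/(p-1)$, there is $d\in D$ with $d\le\gamma<pd$.
\end{itemize}

\begin{lem}\label{ce}
The axioms hold in $\C_p$ and in its subfield $\Q^{\alg}$, and they are computably enumerable. For every tuple $\vec a$ of nonzero integers, (A3) contains a sentence with this $\vec a$.
\end{lem}

\begin{proof}
Axiom (A2) holds because $S$ consists of the Teichm\"uller representatives in $W:=W(\F_p^{\alg})$, and (A4) follows from Fact \ref{factTV}. The other axioms are clear. The ring $W/p^NW$ with its Teichm\"uller map is interpretable in the field $\F_p^{\alg}$, effectively in $N$. So one can decide whether a sentence belongs to (A3). The last assertion follows from Facts \ref{factTV} and \ref{factMann}.
\end{proof}

\noindent
From now on $K$ and $K^*$ are models of $T$. The groups $S$ and $P$ are divisible, and their torsion elements are the roots of unity of order prime to $p$ and of $p$-power order, respectively. The following consequences of (A5) will be used freely.
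\begin{itemize}
\item If $d<d'$ are in $D$, then $pd\in D$ and $pd\le d'$. So archimedean equivalent elements of $D$ differ by a power of $p$.
\item An element $\zeta\in P$ is torsion if and only if $w(\zeta)\notin\Omega$.
\item If $w(\zeta)=w(\eta)\neq\infty$, then $w(\eta\zeta^{-a})>w(\zeta)$ for some $a\in\Z$.
\end{itemize}
We let $\Cal U$ be the disjoint union of the field $k$ and the structure $\Cal P$, and we identify $k^\times$ with $S$. It is dependent. An isomorphism $\Cal U\to\Cal U^*$ is thus a certain bijection $U\to U^*$.

\medskip\noindent
Finally we recall the simple extensions of an algebraically closed valued field; see \cite{EP} and \cite[Appendix A]{Simon}.

\begin{fact}\label{simple}
Let $F\subseteq K$ be algebraically closed, $j:F\to K^*$ an embedding, $x\in K$, $x^*\in K^*$ and $F':=F(x)^{\alg}$. In each of the following cases $j$ extends to an embedding of $F(x)$ with $x\mapsto x^*$.
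\begin{itemize}
\item[(a)] $v(x)=0$ and $\res x\notin k_F$, and the same holds for $x^*$ over $jF$. Here $\Gamma_{F'}=\Gamma_F$ and $k_{F'}=k_F(\res x)^{\alg}$.
\item[(b)] $v(x-h)\notin\Gamma_F\cup\{\infty\}$ for some $h\in F$, and $v(x^*-jh)$ realizes the image of its cut. Here $\Gamma_{F'}=\Gamma_F\oplus\Q\,v(x-h)$ and $k_{F'}=k_F$.
\item[(c)] $x$ lies in all members of a chain of closed balls, with centers in $F$ and radii in $\Gamma_F$, that have no common point in $F$, and $x^*$ lies in their images. Here $\Gamma_{F'}=\Gamma_F$ and $k_{F'}=k_F$.
\end{itemize}
The statements about $F'$ do not depend on $j$ and $x^*$, and apply to coarsenings of $v$ as well. Moreover, an embedding of a subfield of $K$ into $K^*$ extends to its algebraic closure, and the induced extension of the residue field embedding can be prescribed.
\end{fact}

\section{Approximate linear relations}\label{relations}

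For a small convex subgroup $\Delta$, put $P_\Delta:=\{\zeta\in P:w(\zeta)>\Delta\}$. This is a divisible subgroup containing the torsion, and $P_{\{0\}}=P$. Given a subfield $F$ of $K$ and a subgroup $H$ of $P\cap F$, consider the following condition.
\begin{itemize}
\item[$(*)_\Delta$] If $\zeta_1,\dots,\zeta_n\in P$ lie in distinct cosets of $HP_\Delta$ and $\vec c\in F^n$ is nonzero, then $v(\vec c\cdot\vec\zeta)\in\min_iv(c_i)+\Delta$.
\end{itemize}
It is trivially true for $\Delta=\{0\}$. We first show that only those $\Delta$ matter which are visible in $F$. The proof expands roots of unity in powers of $\theta-1$, as is usual in Iwasawa theory; compare \cite{Monsky}.

\begin{lem}\label{visible}
Let $\Delta$ be small, and let $\Delta_0$ be the convex hull of $\Delta\cap\Gamma_F$. Then $(*)_{\Delta_0}$ implies $(*)_\Delta$.
\end{lem}

\begin{proof}
We use induction on $n$, simultaneously for all small $\Delta$ with the given $\Delta_0$. Assume $\min_iv(c_i)=0$. If the $\zeta_i$ lie in distinct cosets of $HP_{\Delta_0}$, we are done, so suppose that they do not. Multiply the $\zeta_i$ by elements of $H$, and adjust the $c_i$, so that any two which are congruent modulo $HP_{\Delta_0}$ are congruent modulo $P_{\Delta_0}$. Put
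$$d:=\max_{i\neq l}w(\zeta_i/\zeta_l).$$
Then $\Delta_0<d\in\Delta$. Let $\Lambda\supseteq\Delta_0$ be the largest convex subgroup not containing $d$.

\medskip\noindent
Among the $\zeta_i$ choose representatives $\xi_1,\dots,\xi_s$ for their cosets modulo $P_\Lambda$. By the choice of $d$ we have $s<n$. The $\xi_g$ lie in distinct cosets of $HP_\Lambda$. Indeed, suppose $\xi_g/\xi_{g'}\in hP_\Lambda$ with $h\in H$. Our normalization gives $\xi_g/\xi_{g'}\in P_{\Delta_0}$, so $w(h)>\Delta_0$. As $h\in F$, this forces $w(h)>\Delta$. Hence $\xi_g/\xi_{g'}\in P_\Lambda$ and $g=g'$.

\medskip\noindent
Write $\zeta_i=\xi_{g(i)}\eta_i$ with $\eta_i\in P_\Lambda$. If $\eta_i\neq1$, then $\Lambda<w(\eta_i)\le d$. Let $\theta$ be one of the $\eta_i$ with least value of $w$, and put $t:=\theta-1$. Then $pd=p^mv(t)$ for some $m\geq1$. By successive approximation there are integers $0\le a_i<p^m$ with
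$$w(\eta_i\theta^{-a_i})\geq p^mv(t).$$
If $i\neq l$ and $g(i)=g(l)$, then $w(\eta_i/\eta_l)\le d$, and so $a_i\neq a_l$. Modulo elements of valuation at least $p^mv(t)$ we have
\begin{equation}\label{expansion}
\vec c\cdot\vec\zeta\ \equiv\ \sum_{r<p^m}t^r\sum_{g=1}^sb_{g,r}\,\xi_g,\qquad b_{g,r}:=\sum_{g(i)=g}\binom{a_i}{r}c_i\in F.
\end{equation}
The polynomials $(1+X)^a$ with $0\le a<p^m$ form a $\Z$-basis of the integer polynomials of degree less than $p^m$. Therefore $\min_{g,r}v(b_{g,r})=0$.

\medskip\noindent
Fix $r$. If $\min_gv(b_{g,r})\in\Delta_0$, the inductive hypothesis for $\Lambda$ shows that the inner sum in \eqref{expansion} has valuation in $\Lambda$. Otherwise all $b_{g,r}$ have valuation above $\Delta$, and so does the inner sum. The first case occurs for some $r$. For the least such $r$ we get $v(\vec c\cdot\vec\zeta)\in r\,v(t)+\Lambda\subseteq\Delta$.
\end{proof}

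\noindent
The value group of $\Q$ contains no nonzero infinitesimal. Taking $F=\Q$ and $H=\{1\}$ gives the following.

\begin{cor}\label{signs}
If $\Delta$ is small and $\zeta_1,\dots,\zeta_n\in P$ lie in distinct cosets of $P_\Delta$, then $v(\pm\zeta_1\pm\dots\pm\zeta_n)\in\Delta$.
\end{cor}

\noindent
To pass from these coefficients to arbitrary ones we eliminate the coefficients with a determinant, a classical device in the theory of unit equations. The rows are best approximations, which an elementary substructure contains.

\begin{prop}\label{determinant}
Let $F\preceq K$.
\begin{enumerate}
\item The pair $(F,P\cap F)$ satisfies $(*)_\Delta$ for every small $\Delta$.
\item If $\tau_1,\dots,\tau_n\in S$ lie in distinct cosets of $S\cap F$ and $\vec c\in F^n$ is nonzero, then $v(\vec c\cdot\vec\tau)\in\min_iv(c_i)+\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $H:=P\cap F$. By Lemma \ref{visible} we may assume that $\Delta$ is nonzero and is the convex hull of $\Delta\cap\Gamma_F$. Suppose that the $\zeta_i$ lie in distinct cosets of $HP_\Delta$, that $\min_iv(c_i)=0$, and that $v(\vec c\cdot\vec\zeta)>\Delta$.

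\medskip\noindent
{\bf Claim.} For every finite $R\subseteq H$ there is $\vec\xi\in H^n$ such that $v(\vec c\cdot\vec\xi)>\Delta$ and $\xi_i/\xi_l\notin RP_\Delta$ for all $i\neq l$.

\smallskip\noindent
{\it Proof of the claim.} The values $w(\zeta_i/(\zeta_lh))$ with $i\neq l$ and $h\in R$ lie in $\Delta$, so they are below some $\delta\in\Delta\cap\Gamma_F$. The set
$$B:=\{\vec\xi\in P^n:\ w(\xi_i/(\xi_lh))<\delta\text{ for all }i\neq l\text{ and }h\in R\}$$
is definable over $F$ and contains $\vec\zeta$. By (A6), the set of $d\in D$ such that $v(\vec c\cdot\vec\xi)\geq d$ for some $\vec\xi\in B$ contains an element above $\Delta$, and it has a largest element. Since $F\preceq K$, the largest element is witnessed by some $\vec\xi\in B\cap H^n$. This proves the claim.

\medskip\noindent
Choose $\vec\xi^{\,1},\dots,\vec\xi^{\,n}$ successively by the claim. At step $m$, let $R$ consist of all quotients of two products of the form $\xi^1_{i_1}\cdots\xi^{m-1}_{i_{m-1}}$. Then the $n^n$ products $\xi^1_{i_1}\cdots\xi^n_{i_n}$ lie in distinct cosets of $P_\Delta$: consider the last place at which two sequences of indices differ. By Corollary \ref{signs}, the determinant of the matrix $(\xi^m_i)$ has valuation in $\Delta$. On the other hand, $v(\vec c\cdot\vec\xi^{\,m})>\Delta$ for all $m$, and some $c_i$ is a unit. By Cramer's rule the determinant has valuation above $\Delta$, a contradiction.

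\medskip\noindent
(2) Suppose $\min_iv(c_i)=0$ and $v(\vec c\cdot\vec\tau)>\Phi$. For finite $R\subseteq S\cap F$, the set $B$ of $\vec\xi\in S^n$ with $\xi_i/\xi_l\notin R$ for all $i\neq l$ contains $\vec\tau$. By (A4) and $F\preceq K$, there is $\vec\xi\in B\cap F^n$ with $v(\vec c\cdot\vec\xi)>\Phi$.

\smallskip\noindent
Take $M,N$ as in (A3) for the tuple of the $n!$ signs in the expansion of a determinant. Choose $\vec\xi^{\,1},\dots,\vec\xi^{\,n}$ as before, but close each $R$ under multiplication by the $M$-th roots of unity in $S$. Then the $n^n$ products have distinct $M$-th powers. So the determinant has valuation less than $N$, while by Cramer's rule it has valuation above $\Phi$.
\end{proof}

\noindent
We record what we have obtained in a form that is preserved under extensions.

\begin{defn}
Let $F$ be an algebraically closed subfield of $K$.

\smallskip\noindent
(1) Let $H\subseteq P\cap F$ be a divisible group containing the torsion of $P$. We call $(F,H)$ a {\it $P$-base} if
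\begin{itemize}
\item[(P1)] every positive infinitesimal in $\Gamma_F$ is archimedean equivalent to an element of $w(H)$,
\item[(P2)] for every small $\Delta$, elements of $P$ that are independent in the $\Q$-vector space $P/HP_\Delta$ have images under $\res_\Delta$ that are algebraically independent over $F_\Delta$.
\end{itemize}

\smallskip\noindent
(2) Let $G\subseteq S\cap F$ be a divisible group containing the torsion of $S$. We call $(F,G)$ an {\it $S$-base} if
\begin{itemize}
\item[(S1)] $k_F$ is algebraic over $\F_p(\res G)$,
\item[(S2)] elements of $S$ that are independent in the $\Q$-vector space $S/G$ have images under $\res_\Phi$ that are algebraically independent over $F_\Phi$.
\end{itemize}
\end{defn}

\noindent
The union of a chain of bases of either kind is again one. If $F\preceq K$, put $S_F:=S\cap F$ and $P_F:=P\cap F$. If $F=\Q^{\alg}$, let $S_F$ and $P_F$ be the torsion subgroups. In both cases $\res S_F=k_F^\times$.

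\begin{cor}\label{bases}
If $F\preceq K$ or $F=\Q^{\alg}$, then $(F,P_F)$ is a $P$-base and $(F,S_F)$ is an $S$-base.
\end{cor}

\begin{proof}
Distinct monomials in independent elements lie in distinct cosets. So for $F\preceq K$, conditions (P2) and (S2) follow from Proposition \ref{determinant}, and (P1) follows from (A6). For $F=\Q^{\alg}$ we have $\Gamma_F=\Q$, so (P1) is vacuous and (P2) follows from Lemma \ref{visible}. Axiom (A3) gives (S2) with $\Q$ in place of $F_\Phi$, which suffices since $F_\Phi$ is algebraic over $\Q$. Condition (S1) is clear in both cases.
\end{proof}

\section{Adjoining roots of unity}\label{adjoining}

Throughout this section $f:\Cal U\to\Cal U^*$ is an isomorphism. The assertions that do not mention $f$ are proved without using it.

\subsection{The wild part}
The next lemma plays the role that \cite[Corollary 6.4]{GH} has for the group $2^\Z$.

\begin{lem}\label{Pstep}
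Let $(F,H)$ be a $P$-base and $\eta\in P\setminus H$. Put $F':=F(\eta)^{\alg}$, and let $H'$ be the group of elements of $P$ with a positive power in $H\eta^\Z$.
\begin{enumerate}
\item $(F',H')$ is a $P$-base, $k_{F'}=k_F$, and $\Gamma_{F'}\subseteq\Gamma_F+\Omega$.
\item Every embedding $j:F\to K^*$ that agrees with $f$ on $H$ extends to an embedding of $F'$ that agrees with $f$ on $H'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V:=\{w(\eta/h):h\in H\}$. No $\eta/h$ is torsion, so $V\subseteq\Omega$. We distinguish two cases.

\medskip\noindent
{Case I:} $V$ has a largest element $d=w(\eta/h)=v(\eta-h)$.

\smallskip\noindent
Then $d\notin w(H)$, for otherwise $h$ could be improved. Since $H$ is divisible, no element of $w(H)$ is archimedean equivalent to $d$. By (P1), neither is any element of $\Gamma_F$. Hence Fact \ref{simple}(b) gives $k_{F'}=k_F$ and $\Gamma_{F'}=\Gamma_F\oplus\Q d$. The only new archimedean class is that of $d$, so (P1) holds for $(F',H')$.

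\smallskip\noindent
Let $0<\gamma\in\Gamma_F$. By (P1), and because $H$ contains the torsion, there is $e\in w(H)$ with $d<e\le\gamma$ or with $\gamma\le e<d$. Since $f$ preserves comparisons of values of $w$, the element $v(f\eta-jh)$ realizes the image of the cut of $d$. So $j$ extends to $F(\eta)$ with $\eta\mapsto f\eta$.

\medskip\noindent
{Case II:} $V$ has no largest element.

\smallskip\noindent
If $w(\eta/h)<w(\eta/h_1)$, then $w(\eta/h)=w(h_1/h)$; thus $V\subseteq w(H)$. Any larger element of $V$ is at least $p$ times as large. So $V$ is cofinal in a small convex subgroup $\Delta$, and $\eta\notin HP_\Delta$. By (P2) there is no $x\in F$ with $v(\eta-x)>\Delta$. Hence the balls
$$\{x:\ v(x-h)\geq w(\eta/h)\},\qquad h\in H,$$
form a chain without a common point in $F$. The element $f\eta$ lies in their images. By Fact \ref{simple}(c), the extension $F'$ of $F$ is immediate, so (P1) holds, and $j$ extends to $F(\eta)$ with $\eta\mapsto f\eta$.

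\medskip\noindent
The same argument applies to every element of $H'\setminus H$ in place of $\eta$. As $H'/H$ is locally cyclic, the embeddings so obtained are compatible. Their union is defined on $F(H')$ and extends to $F'$. This proves (2).

\medskip\noindent
It remains to check (P2) for $(F',H')$ and a small $\Lambda$. Suppose first that $\eta\notin HP_\Lambda$. Then $\res_\Lambda\eta$ is transcendental over $F_\Lambda$, so $F'_\Lambda=F_\Lambda(\res_\Lambda\eta)^{\alg}$. Elements that are independent modulo $H'P_\Lambda$ are, together with $\eta$, independent modulo $HP_\Lambda$. So (P2) is inherited from $(F,H)$.

\smallskip\noindent
Now suppose $\eta\in HP_\Lambda$. Then $H'P_\Lambda=HP_\Lambda$, and it suffices to show $F'_\Lambda=F_\Lambda$. In Case I we have $d>\Lambda$, and $d\notin\Gamma_F+\Lambda$ because the archimedean class of $d$ is new. So Fact \ref{simple}(b) applies to the coarsening. In Case II some element of $V$ is above $\Lambda$, so the image of $V$ in $\Gamma/\Lambda$ has no largest element. Then the coarsened balls have no common point in $F$, and Fact \ref{simple}(c) applies to the coarsening.
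\end{proof}

\subsection{The tame part}
Here we use the approximation of Teichm\"uller representatives by $p^N$-th powers. For the unramified field, compare \cite{Dries}.

\begin{lem}\label{Sstep}
Let $(F,G)$ be an $S$-base and $\tau\in S\setminus G$. Put $F':=F(\tau)^{\alg}$, and let $G'$ be the group of elements of $S$ with a positive power in $G\tau^\Z$.
\begin{enumerate}
\item $(F',G')$ is an $S$-base and $\Gamma_{F'}=\Gamma_F$. If $\res\tau\in k_F$, then $F'_\Delta=F_\Delta$ for every small $\Delta$.
\item Every embedding $j:F\to K^*$ that agrees with $f$ on $G$ and induces $f$ on $k_F$ extends to an embedding of $F'$ that agrees with $f$ on $G'$ and induces $f$ on $k_{F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S2), $\res_\Phi\tau$ is transcendental over $F_\Phi$. So $F'_\Phi=F_\Phi(\res_\Phi\tau)^{\alg}$, and $(F',G')$ inherits (S2) as in the previous proof.

\medskip\noindent
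If $\res\tau\notin k_F$, then Fact \ref{simple}(a) gives (1), and extends $j$ to $F(\tau)$ with $\tau\mapsto f\tau$.

\medskip\noindent
Suppose $\res\tau\in k_F$. Fix $N\geq1$ and take $\sigma\in S$ with $\sigma^{p^N}=\tau$. The field $\F_p(\res G)$ is perfect, since $G$ is divisible. By (S1), there is therefore $q\in\Z[G][Y]$ such that $\res\sigma$ is a simple root of the reduction of $q$. By Hensel's lemma, $q$ has a root $y\in F$ with $\res y=\res\sigma$. Using (A2) we get
$$v(\sigma-y)=v(q(\sigma))\geq1.$$
Hence $y_N:=y^{p^N}$ satisfies $v(\tau-y_N)\geq N$. As $j$ induces $f$ on $k_F$, the element $jy$ is a root of $jq$ with residue $\res(f\sigma)$. The same computation in $K^*$ gives $v(f\tau-jy_N)\geq N$.

\smallskip\noindent
The balls $\{x:v(x-y_N)\geq N\}$ have no common point in $F$, because $\res_\Phi\tau\notin F_\Phi$. The same is true after coarsening by a small $\Delta$. So Fact \ref{simple}(c) gives (1), and extends $j$ to $F(\tau)$ with $\tau\mapsto f\tau$.

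\medskip\noindent
In both cases the argument applies to all elements of $G'\setminus G$. We get an embedding of $F(G')$ that agrees with $f$ on $G'$ and induces $f$ on the residue field. The last sentence of Fact \ref{simple} completes the proof of (2).
\end{proof}

\subsection{Both parts together}

\begin{thm}\label{embedding}
Let $F\preceq K$ or $F=\Q^{\alg}$.
\begin{enumerate}
\item The value group of $F(U)$ is contained in $\Gamma_F+\Omega$.
\item Every embedding $j:F\to K^*$ that agrees with $f$ on $S_F\cup P_F$ extends to an embedding of $F(U)$ that agrees with $f$ on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\res S_F=k_F^\times$, the embedding $j$ induces $f$ on $k_F$. Let $\Theta\subseteq S$ lift a transcendence basis of $k$ over $k_F$. Starting from Corollary \ref{bases}, apply Lemma \ref{Sstep} transfinitely, first to the elements of $\Theta$ and then to the rest of $S$. We obtain an extension of $j$ to $F_1:=F(S)^{\alg}$ that agrees with $f$ on $S$. Moreover $\Gamma_{F_1}=\Gamma_F$, and $(F_1)_\Delta$ is algebraic over $F_\Delta(\res_\Delta\Theta)$ for every small $\Delta$.

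\medskip\noindent
We show that $(F_1,P_F)$ is a $P$-base. Condition (P1) is unchanged. By Lemma \ref{Pstep}(1), applied transfinitely to $(F,P_F)$, the field $F(P)$ has residue field $k_F$. So $\res\Theta$ is algebraically independent over the residue field of $F(P)$. It follows that $\res_\Delta\Theta$ is algebraically independent over $F(P)_\Delta$: a relation could be normalized with respect to $v$ and then reduced. Therefore elements of $\res_\Delta P$ that are algebraically independent over $F_\Delta$ remain so over $F_\Delta(\res_\Delta\Theta)$, and hence over $(F_1)_\Delta$. This is (P2).

\medskip\noindent
Now apply Lemma \ref{Pstep} transfinitely to $(F_1,P_F)$.
\end{proof}

\section{Definable sets and dependence}\label{results}

Let $\M$ and $\M^*$ be special models of $T$ of the same cardinality, with cofinality greater than $2^{\aleph_0}$. Then $\Cal U$ and $\Cal U^*$ are special as well, so every elementary map between countable subsets of them extends to an isomorphism; see \cite[Section 10.4]{Hodges}. The back-and-forth argument below is of the kind used by Casanovas and Ziegler \cite{CZ}.

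\medskip\noindent
Let $\vec a$ and $\vec b$ be finite tuples from $\M$ and $\M^*$. Call $\vec a\mapsto\vec b$ {\it admissible} if it extends to an isomorphism of valued fields $\Q(U,\vec a)\to\Q(U^*,\vec b)$ that restricts to an isomorphism $\Cal U\to\Cal U^*$.

\begin{lem}\label{admissible}
Admissible maps are elementary.
\end{lem}

\begin{proof}
They preserve quantifier-free formulas, and their inverses are admissible. So it is enough to extend an admissible map, witnessed by $g$, to a given $c\in\M$. Take a countable $F\preceq\M$ containing $\vec a$ and $c$. Algebraically closed valued fields eliminate quantifiers, and $\M^*$ is $\aleph_1$-saturated. Hence the restriction of $g$ to $\Q(U\cap F,\vec a)$ extends to an embedding $j:F\to\M^*$. By Theorem \ref{embedding}(2), with $f=g|_U$, the map $(\vec a,c)\mapsto(\vec b,jc)$ is admissible.
\end{proof}

\begin{thm}\label{complete}
The theory $T$ is complete and decidable, and $(\Q^{\alg},S,P)\preceq(\C_p,S,P)$.
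\end{thm}

\begin{proof}
All extensions of the $p$-adic valuation to $\Q^{\alg}$ are conjugate. So there is an embedding $j$ of $\Q^{\alg}\subseteq\M$ into $\M^*$. The torsion elements form an elementary substructure of $\Cal P$: some elementary extension of $\Cal P$ contains an elementary copy of $\Cal P_0$, and this copy must be the torsion subgroup. Also $\F_p^{\alg}\preceq k$, and likewise in $\M^*$. Thus $j$ induces an elementary map from a countable subset of $\Cal U$ to $\Cal U^*$. Extend it to an isomorphism $f$.

\smallskip\noindent
By Theorem \ref{embedding}(2) and Lemma \ref{admissible}, $j$ is a partial elementary map. This proves completeness, and decidability follows by Lemma \ref{ce}. For the last assertion take $\M\succeq(\Q^{\alg},S,P)$, $\M^*\succeq(\C_p,S,P)$, and the identity for $j$.
\end{proof}

\begin{thm}\label{definable}
\begin{enumerate}
\item Every formula is equivalent in $T$ to a finite disjunction of formulas $\exists\vec z\,\big(\chi(\vec z)\wedge\theta(\vec x,\vec z)\big)$. Here $\vec z$ ranges over some $S^m\times P^n$, $\chi$ is a formula of $\Cal U$, and $\theta$ is an $\Cal L$-formula.
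\item In a model of $T$, every definable subset of $S^m\times P^n$ is definable in $\Cal U$. For a definable family of such sets, finitely many formulas of $\Cal U$ suffice.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The formulas of the stated form are closed under conjunction, up to equivalence. By compactness it suffices to show that if $\vec b\in\M$ satisfies all such formulas true of $\vec a\in\M$, then $\vec a$ and $\vec b$ have the same type. Take a countable $F\preceq\M$ containing $\vec a$, and let $u$ enumerate $U\cap F$. By saturation there is a tuple $u^*$ from $U$ with the same type as $u$ in $\Cal U$, such that $(\vec a,u)$ and $(\vec b,u^*)$ have the same $\Cal L$-type. Extend $u\mapsto u^*$ to an automorphism $f$ of $\Cal U$, and $(\vec a,u)\mapsto(\vec b,u^*)$ to an embedding $j:F\to\M$. By Theorem \ref{embedding}(2), $\vec a\mapsto\vec b$ is admissible. Now use Lemma \ref{admissible}.

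\medskip\noindent
(2) Let $X\subseteq S^m\times P^n$ be definable over a tuple $\vec a$ from a countable $F\preceq\M$. Suppose that $\vec z$ and $\vec z\,'$ have the same type over $U\cap F$ in $\Cal U$. Some automorphism $f$ of $\Cal U$ over $U\cap F$ sends $\vec z$ to $\vec z\,'$. By Theorem \ref{embedding}(2), with $j$ the identity, $(\vec a,\vec z)\mapsto(\vec a,\vec z\,')$ is admissible. Hence $\vec z\in X$ if and only if $\vec z\,'\in X$. By compactness, $X$ is definable in $\Cal U$. Since this holds for all parameters in $\M$, a second use of compactness gives the statement on families, which then passes to all models of $T$.
\end{proof}

\noindent
We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{complete}, we only have to show that $T$ is dependent. We check the hypotheses of Proposition \ref{criterion} with $\Cal L_0=\Cal L$. Algebraically closed valued fields are dependent \cite[Appendix A]{Simon}, and (1) is Theorem \ref{definable}(1).

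\smallskip\noindent
For (2), let $\psi(\vec x,\vec z)$ be given. We may assume that $\vec z$ ranges over one product $S^m\times P^n$. By Theorem \ref{definable}(2), the sets defined by $\psi(\vec a,\vec z)$ belong to finitely many families definable in the dependent structure $\Cal U$. So they form a family of finite VC-dimension, and $\psi$ is dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniformTV}]
We may assume that $\varepsilon$ is rational. Let $\vec c\in\M^n$, and take a countable $F\preceq\M$ containing $\vec c$. By Theorem \ref{embedding}(1), every finite value $v(\vec c\cdot\vec\zeta)$ with $\vec\zeta\in(SP)^n$ is within $\varepsilon/2$ of an element of $\Gamma_F$. By saturation, finitely many elements of $\Gamma_F$ suffice.

\smallskip\noindent
For each $N$, being covered by $N$ intervals of length $\varepsilon$ is a first order condition on $\vec c$. We have shown that every $\vec c\in\M^n$ satisfies one of these conditions. By saturation one $N$ works for all $\vec c$, and this statement transfers to $\C_p$. Since $T$ is decidable, such an $N$ can be computed from $n$ and $\varepsilon$.
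\end{proof}

\begin{remark}
The group $P$ is the kernel of the $p$-adic logarithm on $1+\mathfrak m$. Theorem \ref{main} does not extend from the kernel to the logarithm itself. If $n\geq1$ and
$$\frac1{p^n(p-1)}<v(t)<\frac1{p^{n-1}(p-1)},$$
then $\pm t^{p^n}/p^n$ is the unique term of least valuation in the series for $\log(1+t)$. So for a unit $u$, the condition
$$v\big(\log(1+ut)-u\log(1+t)\big)>v\big(\log(1+t)\big)$$
says that $\res u\in\F_{p^n}$. Take units whose residues have distinct prime degrees over $\F_p$, and let $n$ run through the products of these primes. Then the condition picks out every subset of the chosen units. Hence $(\C_p,+,\cdot,v,\log)$ is not dependent.
\end{remark}

\end{document}
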